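\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\def\ff{\varphi}
\def\eps{\epsilon}
\def\rr{\mathbb{R}}
\def\leb{\mathrm{Leb}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Nonlinear stability of synchronism under Lipschitz migration on finite and infinite networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider identical one dimensional maps coupled by density dependent migration on a finite or infinite network. We compute the transverse Lyapunov exponent from the spectrum of an arbitrary doubly stochastic coupling operator. We then prove that this exponent is negative exactly when almost every synchronized orbit attracts exponentially a codimension one family of solutions of the nonlinear system. The local map has a H\"older derivative, but the migration function is only Lipschitz. If migration is monotone, or has an almost everywhere continuous derivative, the stable holonomy is bi-Lipschitz. For an absolutely continuous invariant measure this gives a basin of positive measure, although the system need not be $C^1$ anywhere.
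\end{abstract}

\section{Introduction}

Chaotic populations linked by migration can come to oscillate in unison, which raises the risk that they die out together \cite{ELR}. The usual test for such synchronization is the sign of a transverse Lyapunov exponent, see for example \cite{PC}, \cite{JJ} and \cite{SG}. To use the test one must be able to compute the exponent. One must also know that its sign governs the nonlinear system, and not only the linearization.

We study the migration model of Barrionuevo and Silva \cite{BS}, on a set of patches that may be infinite. The patches form a probability space $(X,m)$ which is not a single atom, and a state is a function $u\in L^\infty(m)$. We write $\|u\|$ for its supremum norm, $\|u\|_1$ for its $L^1$ norm and $\bar u=\int u\,dm$ for its mean. Numbers are identified with constant functions. Each patch reproduces according to a map $f$, and a patch of size $y$ then sends out $\ff(y)$ migrants, which are distributed by an operator $C$:
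\begin{equation}\label{sist}
u_{n+1}=T(u_n)=f(u_n)-\ff(f(u_n))+C\ff(f(u_n)).
\end{equation}
Here $C$ is {\em doubly stochastic}: it is linear and positive, $C1=1$, and $\overline{Cu}=\bar u$. The system of \cite{BS} is the case $X=\{1,\dots,d\}$ with $m$ uniform. Continuous habitats and limits of graphs are also included.

Throughout, $f:\rr\to\rr$ is $C^1$ with $|f'|\le R$, and $\ff:\rr\to\rr$ has Lipschitz constant $\ell$. We fix an ergodic $f$-invariant probability $\rho$ such that $\ff$ is differentiable $\rho$-a.e., which is automatic if $\rho$ is absolutely continuous. The orbits we construct stay near the support of $\rho$. If that support is compact, the global bounds on $f$ and $\ff$ are therefore no restriction.

The constant states $\xi_n=f^n(\xi)$ are the synchronized solutions of (\ref{sist}). Let $B=I-C$, let $W=\{u:\bar u=0\}$, and let $A$ be the restriction of $B$ to $W$. Put
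\begin{equation}\label{defs}
L=\exp\int\ln|f'|\,d\rho,\qquad
F(\lambda)=\exp\int\ln|1-\lambda\ff'|\,d\rho,\qquad
\Lambda=\max_{\lambda\in\sigma(A)}F(\lambda).
\end{equation}

We show that $L\Lambda$ is the transverse Lyapunov number for every $C$ (Theorem \ref{teo1}). When $f'$ is H\"older, $L\Lambda<1$ is necessary and sufficient for almost every synchronized orbit to attract exponentially a codimension one family of solutions of (\ref{sist}) itself (Theorem \ref{teo2}). Our main result is Theorem \ref{teo3}. Suppose also that $\rho$ is absolutely continuous, and either that $0\le\ff'\le1$ or that $\ff'$ is continuous a.e. Then the solution starting at $s+w$ synchronizes for a set of means $s$ whose $\rho$-measure tends to $1$ as $w\to0$ in $W$, uniformly in the direction of $w$.

Section 2 treats the linearized system, \S3 constructs the attracted solutions, and \S4 measures the set that they fill. In \S5 we consider countable networks and bounds that do not depend on the number of patches. Examples and the inverse problem are in \S6.

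The stability theorems of \cite{BS} concern the linearized system. They evaluate the exponent for normal operators, bound it from above in general, and leave the case of infinitely many patches open. For matrices, the reduction to eigenvalues is the master stability function of Pecora and Carroll \cite{PC}, which Nishikawa and Motter \cite{NM} extended to the nondiagonalizable case. A different infinite limit, with finitely many clusters, is studied in \cite{ST}.

The closest nonlinear results are those of Alexander, Yorke, You and Kan \cite{AYYK} and of Ashwin, Buescu and Stewart \cite{ABS}. They obtain a basin of positive measure in finite dimension from Pesin theory \cite{PS}, which needs a H\"older derivative, at least away from a thin singular set \cite{KS}. The Banach space theory of Blumenthal and Young \cite{BY} assumes an injective $C^2$ map. For general $C^1$ systems stable manifolds may fail to exist \cite{Pugh}. They do exist under a dominated splitting \cite{ABC}, but even then their holonomy may be singular \cite{RY}. Our map $T$ is only Lipschitz, it may have critical points, and we assume no domination or compactness. What replaces smoothness is conservation of mass: since $\overline{T(u)}=\overline{f(u)}$, the rough function $\ff$ drops out of the equation for the mean. As far as we know, Theorem \ref{teo3} is new even for two patches and $\ff\in C^1$.

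\section{Stability: the linearized system}

Since $B1=0$ and $\overline{Bu}=0$, the splitting $L^\infty(m)=\rr\oplus W$ is invariant under $B$. Both $B$ and the projection $Pu=u-\bar u$ have norm at most $2$. The linearization of (\ref{sist}) at the constant state $\xi$ is
\begin{equation}\label{jac}
J(\xi)=f'(\xi)\bigl(I-\ff'(f(\xi))B\bigr).
\end{equation}
Define
\[
L_n=\prod_{k=0}^{n-1}f'(\xi_k),\qquad p_n(z)=\prod_{k=1}^{n}\bigl(1-z\ff'(\xi_k)\bigr).
\]
Then $J(\xi_{n-1})\cdots J(\xi_0)=L_n\,p_n(B)$. This operator acts as $L_n$ on the constants and as $L_n\,p_n(A)$ on $W$. By Birkhoff's theorem, $|L_n|^{1/n}\to L$ for a.e. $\xi$.

For $\delta>0$ let $F_\delta(\lambda)=\exp\int\ln(\delta+|1-\lambda\ff'|)\,d\rho$. These functions are continuous on $\mathbb{C}$ and decrease to $F$ as $\delta\downarrow0$. Hence $F$ is upper semicontinuous and attains its maximum on compact sets. For a bounded operator $Z$ on a nonzero Banach space, complexified if necessary, let $\Lambda(Z)=\max_{\sigma(Z)}F$. Thus $\Lambda=\Lambda(A)$.

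\begin{thm}\label{teo1}
For every bounded operator $Z$ and $\rho$-a.e. $\xi$,
\[
\lim_n\|p_n(Z)\|^{1/n}=\Lambda(Z).
\]
In particular the transverse Lyapunov number of (\ref{sist}) is $L\Lambda$.
\end{thm}
{\em Proof:} Choose $\lambda_0\in\sigma(Z)$ with $F(\lambda_0)=\Lambda(Z)$. The spectral mapping theorem gives $\|p_n(Z)\|\ge|p_n(\lambda_0)|$, and Birkhoff's theorem gives $|p_n(\lambda_0)|^{1/n}\to F(\lambda_0)$ a.e. This is the lower bound.

Let $\kappa>\Lambda(Z)$. The open sets $\{F_\delta<\kappa\}$ increase as $\delta\downarrow0$ and cover $\sigma(Z)$, so one of them contains $\sigma(Z)$. Fix this $\delta$ and a contour $\mathcal C$ in that set which surrounds $\sigma(Z)$. The functions
\[
z\mapsto\frac1n\sum_{k=1}^n\ln\bigl(\delta+|1-z\ff'(\xi_k)|\bigr)
\]
have the common Lipschitz constant $\ell/\delta$. For a.e. $\xi$ they converge to $\ln F_\delta$ on a countable dense subset of $\mathcal C$, hence uniformly on $\mathcal C$. So $|p_n|\le\kappa^n$ on $\mathcal C$ for large $n$, and
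\[
p_n(Z)=\frac1{2\pi i}\int_{\mathcal C}p_n(z)(z-Z)^{-1}\,dz
\]
has norm $O(\kappa^n)$. Now let $\kappa$ decrease to $\Lambda(Z)$ along a sequence. $\square$

\subsection{Remarks:}
\begin{description}
\item[(i)] The proof uses only that $\ff'$ is bounded and measurable. It removes normality from Theorem 2 of \cite{BS}. It also replaces the general bound $\exp\int\ln^+\|I-\ff'A\|\,d\rho$ of that paper, which is never below $1$, by an equality.
\item[(ii)] We have $F(0)=1$ and $\sigma(B)=\{0\}\cup\sigma(A)$. Hence $\Lambda(B)=\max(1,\Lambda)$.
\end{description}

\section{Stability: the nonlinear system}

We work with difference quotients instead of derivatives. For two states $u,u'$,
\begin{equation}\label{sec}
T(u)-T(u')=(I-Ba)\,g\,(u-u'),
\end{equation}
where $g$ and $a$ are the functions on $X$ defined by
\[
f(u)-f(u')=g\,(u-u'),\qquad \ff(f(u))-\ff(f(u'))=a\,\bigl(f(u)-f(u')\bigr).
\]
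They act by multiplication, so $Ba$ is the operator $z\mapsto B(az)$. Where a denominator vanishes the quotient is irrelevant, and we give it any value that obeys the bounds in use. Always $\|a\|\le\ell$. Put
\[
\eps_r(\xi)=\sup_{0<|t|\le Rr}\left|\frac{\ff(\xi_1+t)-\ff(\xi_1)}{t}-\ff'(\xi_1)\right| .
\]
If $u'=\xi$ is constant and $\|u-\xi\|\le r$, then $\|a-\ff'(\xi_1)\|\le\eps_r(\xi)$. We have $\eps_r\le2\ell$, and $\eps_r\to0$ a.e. as $r\to0$. This convergence is not uniform and has no rate, but the next proposition shows that it suffices. Its proof by long blocks is a standard device in $C^1$ dynamics, compare \cite{ABC}.

\begin{prop}\label{rob}
Let $M$ be a bounded measurable function from $\rr$ to the operators on a Banach space, such that
\[
\limsup_n\|M(\xi_{n-1})\cdots M(\xi_0)\|^{1/n}\le\kappa_0<\kappa\quad\text{a.e.}
\]
Let $e_r\ge0$, $0<r\le1$, be uniformly bounded measurable functions with $e_r\to0$ a.e. as $r\to0$. Then there is an $r>0$ with the following property. For each $\eta>0$ there is a measurable, a.e. finite function $K\ge1$ such that
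\[
\|M_{n-1}\cdots M_k\|\le K(\xi)\,e^{\eta k}\kappa^{n-k}
\]
whenever $0\le k\le n$ and $\|M_j-M(\xi_j)\|\le e_r(\xi_j)$ for $k\le j<n$.
\end{prop}
{\em Proof:} Let $Q\ge1$ bound all the functions $\|M\|+e_r$, and write $M^{(N)}(\xi)=M(\xi_{N-1})\cdots M(\xi_0)$. By Fatou's lemma for functions bounded above, there is an $N$ with $\int\ln\|M^{(N)}\|\,d\rho<N\ln\kappa$. By telescoping, a product of $N$ consecutive $M_j$ starting at index $i$ has norm at most $g_r(\xi_i)$, where
\[
g_r(\xi)=\|M^{(N)}(\xi)\|+r+Q^{N-1}\sum_{j<N}e_r(\xi_j).
\]
Since $g_r\to\|M^{(N)}\|$ a.e., the same lemma gives an $r$ for which the bounded function $\psi=\frac1N\ln g_r$ satisfies $\int\psi\,d\rho<\ln\kappa$.

For each $0\le i<N$, cut $M_{n-1}\cdots M_k$ into blocks of length $N$ starting at $k+i$, $k+i+N,\dots$, leaving at most $2N$ single factors. Each $j$ with $k\le j\le n-N$ starts a block for exactly one $i$. Averaging the $N$ resulting bounds gives
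\[
\ln\|M_{n-1}\cdots M_k\|\le 2N\ln Q+N\sup|\psi|+\sum_{j=k}^{n-1}\psi(\xi_j).
\]
Take $0<\eta'\le\eta/2$ with $\int\psi\,d\rho+\eta'\le\ln\kappa$. By Birkhoff's theorem there is a measurable, a.e. finite function $c$ with
\[
\Bigl|\sum_{j<n}\psi(\xi_j)-n\int\psi\,d\rho\Bigr|\le c(\xi)+\eta'n\quad\text{for all }n.
\]
The sum from $k$ to $n-1$ is therefore at most $2c(\xi)+(n-k)\ln\kappa+\eta k$. $\square$

\medskip
We first dispose of the case where all directions contract.

\begin{prop}\label{open}
For a.e. $\xi$ the map $T$ is Fr\'echet differentiable at $\xi$, with derivative $J(\xi)$. If $L\Lambda(B)<\theta<1$, then for a.e. $\xi$ there are $r,K>0$, measurable in $\xi$, such that
\[
\|T^n(\xi+z)-\xi_n\|\le K\theta^n\|z\|\qquad\text{for }\|z\|\le r,\ n\ge0 .
\]
Conversely, if such a bound holds on a set of $\xi$ of positive measure, then $L\Lambda(B)\le\theta$.
\end{prop}
{\em Proof:} Take $u'=\xi$ and $\|u-\xi\|\le r$ in (\ref{sec}). Then
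\[
\|(I-Ba)g-J(\xi)\|\le e_r(\xi):=(1+2\ell)\sup_{|t|\le r}|f'(\xi+t)-f'(\xi)|+2R\,\eps_r(\xi),
\]
which proves differentiability. By Theorem \ref{teo1}, Proposition \ref{rob} applies to $M=J$ with $\kappa=\theta$, and gives $r$ and $K$. If $\|z\|\le r/K$, induction on $n$ shows that $\|T^n(\xi+z)-\xi_n\|\le K\theta^n\|z\|\le r$. For the converse, the chain rule gives $\|L_np_n(B)\|\le K\theta^n$, and Theorem \ref{teo1} applies. $\square$

\medskip
When $L>1$ an error in the mean grows, so no neighbourhood of $\xi$ is attracted exponentially to its orbit. We show that each small transverse perturbation can be compensated by a choice of the mean. For the rest of this section and in \S4 we assume
\begin{equation}\label{hol}
|f'(x)-f'(y)|\le H|x-y|^\alpha,\qquad 0<\alpha\le1 .
\end{equation}

\begin{thm}\label{teo2}
Assume (\ref{hol}) and $L\Lambda<\theta<1$. For a.e. $\xi$ there are $r,K>0$, measurable in $\xi$, with the following property. For each $w\in W$ with $\|w\|\le r$ there is a number $h_w(\xi)$ such that $u_n=T^n(h_w(\xi)+w)$ satisfies
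\begin{equation}\label{fib}
\|u_n-\xi_n\|\le K\theta^n\|w\|,\qquad n\ge0 .
\end{equation}
If $L>0$ and $\Lambda<1$, then also
\begin{equation}\label{mean}
|\bar u_n-\xi_n|\le K\theta^n\|w\|^{1+\alpha},\qquad n\ge0 .
\end{equation}
Conversely, given $0<\theta<1$, if $r$, $K$ and $h_w$ satisfying (\ref{fib}) exist on a set of $\xi$ of positive measure, then $L\Lambda\le\theta$.
\end{thm}
{\em Proof:} If $L=0$ or $\Lambda\ge1$, then $L\Lambda(B)=L\Lambda$, and Proposition \ref{open} gives (\ref{fib}) with $h_w(\xi)=\xi$. So let $L>0$ and $\Lambda<1$. Choose $\kappa\in(\Lambda,1)$ and $\eta>0$ with
\[
L\kappa e^\eta\le\theta,\qquad \theta^\alpha e^{2\eta}<1,
\]
and put $\beta=\theta^\alpha e^\eta$. Apply Proposition \ref{rob} on $W$, with $M(\xi)=I-\ff'(\xi_1)A$ and $e_r=2\eps_r$. Call the results $r_0$ and $K_0(\xi)$. Since $\ln|f'|$ is integrable, we can enlarge $K_0$ so that
\begin{equation}\label{temp}
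|L_n|\le K_0e^{\eta n}L^n,\qquad |f'(\xi_n)|\ge K_0^{-1}e^{-\eta n},\qquad n\ge0 .
\end{equation}
Let $\delta=\|w\|$. We may assume $\delta>0$, as $h_0(\xi)=\xi$ will do. The constants $c_1,c_2$ below, and the smallness required of $\delta$, depend on $\xi$ only through $K_0$.

For a real number $s$ let $u_n=T^n(s+w)$, and write $u_n-\xi_n=L_n\zeta_n$. By (\ref{sec}), (\ref{hol}) and (\ref{temp}),
\[
\zeta_{n+1}=(I-Ba_n)(1+b_n)\zeta_n,\qquad \|b_n\|\le HK_0e^{\eta n}\|u_n-\xi_n\|^\alpha .
\]
Split $\zeta_n=\tau_n+\omega_n$ with $\tau_n\in\rr$ and $\omega_n\in W$, so that $\tau_0=s-\xi$ and $\omega_0=w$. The range of $B$ lies in $W$, and therefore
\begin{align}
\tau_{n+1}&=\tau_n+\overline{b_n\zeta_n},\label{tau}\\
\omega_{n+1}&=(I-Ba_n)\omega_n+q_n,\qquad q_n=-Ba_n\tau_n+P(I-Ba_n)b_n\zeta_n .\label{omega}
\end{align}

Call $n$ {\em good} if $\|\zeta_n\|\le2K_0\delta\kappa^n$. For good $n$ and small $\delta$,
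\begin{equation}\label{good}
\|u_n-\xi_n\|\le2K_0^2\delta\theta^n\le r_0,\qquad \|b_n\zeta_n\|\le c_1\delta^{1+\alpha}(\kappa\beta)^n .
\end{equation}
Set $t_n=c_1\delta^{1+\alpha}(\kappa\beta)^n/(1-\kappa\beta)$. Then (\ref{tau}) gives
\begin{equation}\label{step}
|\tau_{n+1}-\tau_n|\le t_n-t_{n+1}\qquad\text{for good }n.
\end{equation}

We claim that if $|\tau_j|\le t_j$ for all $j\le n$, then all $j\le n$ are good. By induction, suppose that all $j<n$ are good. For these $j$ we have $\|q_j\|\le(2+6\ell)t_j$. Also $I-Ba_j$ maps $W$ to itself, and its restriction is within $2\eps_{r_0}(\xi_j)$ of $M(\xi_j)$. Solving (\ref{omega}) and using Proposition \ref{rob},
\[
\|\zeta_n\|\le t_n+K_0\kappa^n\delta+(2+6\ell)\sum_{j<n}K_0e^{\eta(j+1)}\kappa^{n-j-1}t_j
\le\kappa^n\bigl(K_0\delta+c_2\delta^{1+\alpha}\bigr),
\]
because $\beta e^\eta<1$. So $n$ is good once $c_2\delta^\alpha\le K_0$, and the claim follows.

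We now choose $s$ by the classical shooting argument. Each $\tau_n$ is a continuous function of $s$. We construct nested compact intervals $I_n$ such that $|\tau_j|\le t_j$ on $I_n$ for $j\le n$, and $\tau_n(I_n)=[-t_n,t_n]$. Take $I_0=[\xi-t_0,\xi+t_0]$. Given $I_n$, the claim shows that (\ref{step}) holds on it. Thus $\tau_{n+1}\ge t_{n+1}$ where $\tau_n=t_n$, and $\tau_{n+1}\le-t_{n+1}$ where $\tau_n=-t_n$. Hence $\tau_{n+1}$ maps some compact subinterval $I_{n+1}$ onto $[-t_{n+1},t_{n+1}]$.

Let $h_w(\xi)$ be a point of $\bigcap I_n$. Every $n$ is then good, and (\ref{good}) gives (\ref{fib}). Moreover $|\bar u_n-\xi_n|\le|L_n|t_n$, which gives (\ref{mean}).

For the converse, fix $w\in W$, apply (\ref{fib}) to $tw$, and let $t\downarrow0$. The case $n=0$ gives $h_{tw}(\xi)-\xi=O(t)$. For a.e. $\xi$ the map $T^n$ is differentiable at $\xi$, so $P(u_n-\xi_n)=tL_np_n(A)w+o(t)$. It follows that
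\begin{equation}\label{conv}
\|L_np_n(A)\|\le2K\theta^n,
\end{equation}
and Theorem \ref{teo1} gives $L\Lambda\le\theta$. $\square$

\section{Stability: the basin}

Theorem \ref{teo2} does not yet say that synchronization can be observed, since the holonomy $h_w$ might send a set of positive measure to a null set. We now exclude this. If $L<1$ and $L\Lambda<1$, Proposition \ref{open} already gives an open set of synchronizing states, so we assume $L\ge1$. Define
\[
\mathcal B_\theta=\bigl\{u:\ \limsup_n\|PT^n(u)\|^{1/n}\le\theta\bigr\},\qquad
\Gamma=\operatorname*{ess\,sup}\bigl(|\ff'|+|1-\ff'|\bigr),
\]
where the essential supremum refers to Lebesgue measure. Note that $\Gamma=1$ when $0\le\ff'\le1$.

\begin{thm}\label{teo3}
Assume (\ref{hol}), $L\ge1$ and $L\Lambda<\theta<1$. Assume also one of the following:
\begin{description}
\item[(a)] $0\le\ff'\le1$, or more generally $\Gamma(L\Lambda)^\alpha<1$;
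\item[(b)] $\ff'$, as a function on the set where it exists, is continuous at $\rho$-a.e. point.
\end{description}
For every $\eps>0$ there are a compact set $G$ with $\rho(G)>1-\eps$ and constants $r,K>0$ such that, for $w\in W$ with $\|w\|\le r$, there is a map $h_w:G\to\rr$ satisfying (\ref{fib}), (\ref{mean}) and
\begin{equation}\label{bilip}
\left|\frac{h_w(\xi)-h_w(\xi')}{\xi-\xi'}-1\right|\le K\|w\|^\alpha,\qquad \xi\ne\xi'\text{ in }G .
\end{equation}
If $\rho$ is absolutely continuous, then
\begin{equation}\label{prob}
\lim_{r\to0}\ \inf_{w\in W,\ \|w\|\le r}\ \rho\{s:\ s+w\in\mathcal B_\theta\}=1 .
\end{equation}
If in addition $X$ is finite, then $\mathcal B_\theta$ has Lebesgue density one at $\rho$-a.e. point of the diagonal. In particular it has positive Lebesgue measure.
\end{thm}
{\em Proof:} Note that $\Lambda<1$. Decreasing $\theta$ only strengthens the conclusions. We may therefore choose $\gamma>1$ with $\gamma\theta^\alpha<1$, and with $\gamma\ge\Gamma$ in case (a). Choose $\eta>0$ so that $\beta=\theta^\alpha e^\eta$ satisfies $\gamma\beta<1$.

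In case (b) we need one more preparation. Let $\tilde\eps_r(\xi)$ be the supremum of
\[
\left|\frac{\ff(y)-\ff(y')}{y-y'}-\ff'(\xi_1)\right|
\]
over distinct $y,y'$ within $Rr$ of $\xi_1$. A difference quotient is an average of $\ff'$, so $\tilde\eps_r\to0$ a.e. Since $\Lambda(B)=1<\gamma$, Proposition \ref{rob} applies on $L^\infty(m)$ with
\[
M(\xi)=I-\ff'(\xi_1)B,\qquad \kappa=\gamma,\qquad e_r=2\tilde\eps_r+(1+2\ell)r .
\]
Call the results $r_1$ and $K_1(\xi)$.

Choose a compact set $G$ with $\rho(G)>1-\eps$ on which $|L_n|^{1/n}\to L$ and the following are bounded: the functions $1/r$ and $K$ of Theorem \ref{teo2}, the constant $K_0$ in (\ref{temp}) for the present $\eta$, and in case (b) the function $K_1$. All $O(\cdot)$ terms below are uniform over $G$, over the indices, and over small $\delta=\|w\|>0$.

Take $\xi\ne\xi'$ in $G$. Put $s=h_w(\xi)$ and $s'=h_w(\xi')$, and let $u_j$, $u_j'$ be the orbits of $s+w$, $s'+w$. The products $L_j$ refer to $\xi$. Let $n\le\infty$ be the first index with
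\begin{equation}\label{sep}
|\xi_n-\xi_n'|>\delta\theta^n .
\end{equation}
For $j<n$, the number $\xi_j'$ and all values of $u_j$ and $u_j'$ are within $O(\delta\theta^j)$ of $\xi_j$. By (\ref{hol}) and (\ref{temp}), every difference quotient of $f$ in this range equals $f'(\xi_j)(1+O(\delta^\alpha\beta^j))$. Hence
\begin{equation}\label{base}
\xi_j-\xi_j'=L_j(\xi-\xi')\bigl(1+O(\delta^\alpha)\bigr),\qquad j\le n .
\end{equation}
Since $L>\theta$, this shows that $n$ is finite.

Write $u_j-u_j'=L_jv_j$, so that $v_0$ is the constant $s-s'$. By (\ref{sec}),
\[
v_{j+1}=(I-Ba_j)(1+b_j)v_j,\qquad \|b_j\|=O(\delta^\alpha\beta^j),\qquad j<n .
\]
We claim that
\begin{equation}\label{l1}
\|v_j\|_1=O(\gamma^j)\,|s-s'|,\qquad j\le n .
\end{equation}
In case (a), each value of $a_j$ is an average of $\ff'$, so $|a_j|+|1-a_j|\le\Gamma$ by convexity. As $C$ is positive and preserves means, it does not increase the $L^1$ norm. Therefore
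\[
\|(I-Ba_j)v\|_1=\|(1-a_j)v+C(a_jv)\|_1\le\Gamma\|v\|_1 .
\]
The product $\prod(1+\|b_j\|)$ is bounded, and (\ref{l1}) follows. In case (b), for small $\delta$ the operator $(I-Ba_j)(1+b_j)$ is within $e_{r_1}(\xi_j)$ of $M(\xi_j)$. So $\|v_j\|_1\le\|v_j\|\le K_1\gamma^j|s-s'|$, which is again (\ref{l1}).

Conservation of mass gives $\bar v_{j+1}=\bar v_j+\overline{b_jv_j}$, in which $a_j$ does not appear. Summing, and using (\ref{l1}) and $\gamma\beta<1$, we get
\[
|\bar v_n-(s-s')|=O(\delta^\alpha)\,|s-s'| .
\]
On the other hand, by (\ref{mean}), (\ref{sep}) and (\ref{base}),
\[
L_n\bar v_n=\bar u_n-\bar u_n'=(\xi_n-\xi_n')\bigl(1+O(\delta^\alpha)\bigr)=L_n(\xi-\xi')\bigl(1+O(\delta^\alpha)\bigr).
\]
These two relations prove (\ref{bilip}).

Now let $\rho$ be absolutely continuous. For small $\delta$, (\ref{bilip}) shows that $h_w(G)$ is compact and that $\leb(h_w(G))\ge(1-K\delta^\alpha)\leb(G)$. By (\ref{mean}) with $n=0$, this set lies in the closed neighbourhood $G'$ of $G$ of radius $K\delta^{1+\alpha}$. Thus
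\[
\leb(G\setminus h_w(G))\le\leb(G')-(1-K\delta^\alpha)\leb(G).
\]
The right side depends on $w$ only through $\delta$, and it tends to $0$ because $G$ is compact. Hence $\rho(h_w(G))>1-2\eps$ for all small $w$. Since $h_w(G)+w\subset\mathcal B_\theta$ and $\eps$ is arbitrary, (\ref{prob}) follows.

Finally let $X$ be finite, and let $\xi$ be a Lebesgue density point of $G$. Put $U=[\xi-t,\xi+t]$ and take $\|w\|\le t$. As $t\to0$, the set $h_w(G\cap U)$ has measure at least $2t(1-o(1))$ and lies within $Kt^{1+\alpha}$ of $U$. So $s+w\in\mathcal B_\theta$ for all $s\in U$ outside a set of measure $o(t)$, uniformly in $w$. By Fubini's theorem $\mathcal B_\theta$ has density one at $\xi$. This applies to $\rho$-a.e. point of $G$, and $\eps$ is arbitrary. $\square$

\subsection{Remarks:}
\begin{description}
\item[(i)] The condition $0\le\ff'\le1$ says that the numbers of leavers and of stayers are both nondecreasing in the size of the patch. It imposes no further regularity. The $L^1$ estimate in this case is an instance of the observation of Crandall and Tartar \cite{CT} that maps preserving order and integrals are nonexpansive in $L^1$. Condition (b) covers all Lipschitz $\ff$ that are $C^1$. If $\rho$ has no atoms, it also covers those that are piecewise $C^1$.
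\item[(ii)] Threshold migration with jumps is allowed. Add to $\ff$ a step function $\chi$ with a finite set $E$ of jumps, and suppose that $\ln\operatorname{dist}(\cdot,E)$ is $\rho$-integrable. Then $\operatorname{dist}(\xi_n,E)$ is bounded below by a subexponential sequence. By (\ref{fib}), after decreasing $r(\xi)$, the function $\chi(f(u_n))$ is constant on $X$ for every $n$ and is annihilated by $B$. So the solutions constructed above also solve the system with jumps.
\item[(iii)] We do not know whether Theorem \ref{teo3} holds for Lipschitz $\ff$ satisfying neither (a) nor (b), or whether (\ref{hol}) can be dropped. The converse in Theorem \ref{teo2} concerns the estimate (\ref{fib}), and we make no claim about the measure of the basin when $L\Lambda\ge1$. When $L\Lambda<1$ the basin need not contain a neighbourhood of the diagonal, even for smooth systems \cite{AYYK}, \cite{ABS}.
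\end{description}

\section{Extensions}

\subsection{Countable networks}
Let $X$ be countably infinite and let $C=[c_{ij}]$ be a doubly stochastic matrix. The counting measure is not a probability, but (\ref{sist}) still makes sense for bounded sequences, and $C$ is a contraction on each $\ell^p(X)$. Let $\Lambda_p$ be the maximum of $F$ over the spectrum of $B$ on $\ell^p(X)$. We do not need (\ref{hol}) here.

\begin{thm}\label{teo4}
Let $1\le p\le\infty$. If $L\Lambda_p<\theta<1$, then for a.e. $\xi$ there are $r,K>0$ such that
\[
\|T^n(\xi+z)-\xi_n\|_{\ell^p}\le K\theta^n\|z\|_{\ell^p}\qquad\text{for }\|z\|_{\ell^p}\le r,\ n\ge0.
\]
Conversely, such a bound on a set of $\xi$ of positive measure implies $L\Lambda_p\le\theta$.
\end{thm}
{\em Proof:} The proof of Proposition \ref{open} uses three properties of the norm: it dominates the supremum norm, multiplication by a function $a$ has norm at most $\sup|a|$, and $\|B\|\le2$. All three hold in $\ell^p(X)$, and Theorem \ref{teo1} applies to $B$ on that space. $\square$

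\medskip
For the simple random walk on the $k$-regular tree, the $\ell^2$ spectrum of $C$ is $[-\varrho,\varrho]$ with $\varrho=2\sqrt{k-1}/k$, see \cite{Kes}. If $\ff(y)=\mu y$ with $0\le\mu\le1$, the criterion is $L(1-\mu+\mu\varrho)<1$. So a chaotic synchronized orbit can attract a whole $\ell^2$ neighbourhood. For the simple random walk on $\mathbb Z^k$ the spectrum of $B$ contains $0$, and the criterion fails whenever $L\ge1$.

\subsection{Dense networks}
Non-normality can make the eigenvalue criterion misleading for large networks \cite{MCGA}, \cite{FB}. This cannot happen when each patch receives its migrants from a definite fraction of the network.

\begin{thm}\label{teo5}
Fix $D\ge1$ and a compact set $S\subset\mathbb C$ containing $1$. Suppose that the hypotheses of Theorem \ref{teo3} hold with $\max_SF$ in place of $\Lambda$. Then $G$, $r$, $K$ and the rate of convergence in (\ref{prob}) can be chosen the same for all $d\ge2$ and all doubly stochastic $d\times d$ matrices with $c_{ij}\le D/d$ and $\sigma(A)\subset S$.
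\end{thm}
{\em Proof:} Let $\mathbf A$ and $\mathbf B$ be the direct sums, with the supremum norm, of the operators $A$ and $B$ over all these matrices. We show that $\sigma(\mathbf A)\subset S$.

Take $\lambda\notin S$ and put $\delta=\operatorname{dist}(\lambda,S)$ and $z=1-\lambda$. Then $|z|\ge\delta$, and $A-\lambda=z-C$ on $W$. In a suitable orthonormal basis of the complexification of $W$ we have $C=\Delta+U$, with $\Delta$ diagonal and $U$ strictly upper triangular. The Hilbert--Schmidt norm satisfies $\|U\|_{HS}^2\le\sum c_{ij}^2\le D$. So $V=(z-\Delta)^{-1}U$ is strictly upper triangular, with $\|V\|_{HS}\le\sqrt D/\delta$.

We use a classical bound for such matrices, see \cite{Gil}. If $\nu_i$ is the Euclidean norm of row $i$ of $V$, then $|(V^kx)_i|^2\le\nu_i^2\sum_{j>i}|(V^{k-1}x)_j|^2$. Iterating, the $L^2$ operator norm satisfies
\[
\|V^k\|_2^2\le\sum_{i_1<\dots<i_k}\nu_{i_1}^2\cdots\nu_{i_k}^2\le\frac{\|V\|_{HS}^{2k}}{k!}.
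\]
Since $(z-C)^{-1}=\sum_kV^k(z-\Delta)^{-1}$ on $W$, its $L^2$ norm is at most
\[
c=\delta^{-1}\sum_{k\ge0}\frac{(\sqrt D/\delta)^k}{\sqrt{k!}} .
\]
Now $\|Cv\|\le D\|v\|_1$ and $(z-C)^{-1}=z^{-1}(I+C(z-C)^{-1})$. Hence the resolvent has supremum norm at most $(1+Dc)/\delta$, independently of the matrix. This proves $\sigma(\mathbf A)\subset S$. As $\|P\|\le2$, we also get $\sigma(\mathbf B)\subset S\cup\{0\}$.

The constants in the proofs of Theorems \ref{teo2} and \ref{teo3} depend on the network only through the applications of Proposition \ref{rob} to $A$ and $B$. Apply it to $\mathbf A$ and $\mathbf B$ instead, which Theorem \ref{teo1} allows. Perturbing one summand at a time shows that the resulting constants serve for every matrix. $\square$

\subsection{Remark:}
Some condition on the entries is needed. Suppose that each row of $C$ has at most $k$ nonzero entries. The first coordinate of $p_n(B)u$ then depends only on the values of $u$ on a set $N$ of at most $(k+1)^n$ patches. Testing on the indicator of $N$ minus its mean gives $\|p_n(A)\|\ge1-(k+1)^n/d$. By (\ref{conv}), when $L\ge1$ no constant $K$ in (\ref{fib}) works for arbitrarily large $d$, whatever the eigenvalues are.

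\section{Applications}

Consider the logistic map $f(x)=4x(1-x)$ on $[0,1]$, with $d\rho=dx/(\pi\sqrt{x(1-x)})$ and $L=2$. Let $E\subset[0,1]$ be any Borel set of positive measure, let $0<\mu\le1$, and put $\ff(y)=\mu\,\leb(E\cap[0,y])$. Then $F(\lambda)=|1-\mu\lambda|^{\rho(E)}$, and condition (a) holds. For every network, Theorem \ref{teo3} applies as soon as
\[
\max_{\lambda\in\sigma(A)}|1-\mu\lambda|<2^{-1/\rho(E)},
\]
and by Theorem \ref{teo2} this threshold is exact for (\ref{fib}). If both $E$ and its complement meet every subinterval in positive measure, then $\ff$ is $C^1$ on no subinterval, and Pesin theory is not available.

For a continuous habitat, let $X$ be the circle and let $C$ be convolution with a probability density $c$, not necessarily symmetric. This operator is compact on $L^\infty$, and its nonzero eigenvalues are Fourier coefficients $\hat c(j)$. So Theorems \ref{teo2} and \ref{teo3} apply to this integrodifference equation with
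\[
\Lambda=\max\Bigl\{F(1),\ \sup_{j\ne0}F(1-\hat c(j))\Bigr\}.
\]

Finally, \cite{BS} poses the inverse problem of finding a stabilizing network for given $f$ and $\ff$, and gives a partial answer for symmetric matrices. Theorem \ref{teo1} gives the answer for each size and for all matrices.

\begin{thm}\label{teo6}
Let $d\ge2$. Some doubly stochastic $d\times d$ matrix satisfies $L\Lambda<1$ if and only if $LF(\lambda)<1$ for some real $\lambda\in[0,d/(d-1)]$. In that case the matrix can be taken symmetric.
\end{thm}
{\em Proof:} The $d-1$ eigenvalues of $A$ have nonnegative real parts, and their sum is the trace of $B$, which is at most $d$. So one of them, $\lambda$, has $0\le\operatorname{Re}\lambda\le d/(d-1)$. Since $\ff'$ is real, $F(\operatorname{Re}\lambda)\le F(\lambda)\le\Lambda$. Conversely, for $\lambda\in[0,d/(d-1)]$ the operator $Cu=(1-\lambda)u+\lambda\bar u$ is symmetric and doubly stochastic, and $A=\lambda I$. $\square$

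\end{document}
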